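# Triality for I-factorial quantum torsors, and cleftness of Galois objects of locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Commer proved that the adjoint coaction is an involutive duality on I-factorial Galois objects of locally compact quantum groups. We show that this duality is one transposition in an action of $S_3$, a second transposition being reflection across the Galois object. We determine the fixed points, show that an orbit can contain six non-isomorphic quantum groups, and prove that the type I hypothesis is necessary. We also prove that every Galois object of a second countable locally compact group comes from a dual unitary 2-cocycle. For such groups De Commer's duality is therefore a bijection between cohomology sets, which answers a question of Bieliavsky, Gayral, Neshveyev and Tuset. The quantum groups obtained from this bijection are all self-dual.

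## 1. Introduction

"Quantum group" means locally compact quantum group in the sense of [KV]. A *Galois structure* on a von Neumann algebra $N$ is a quantum group $M_\alpha$ with an ergodic integrable right coaction $\alpha:N\to N\bar\otimes M_\alpha$ whose crossed product is a type I factor. The pair $(N,\alpha)$ is a *Galois object*. It is *I-factorial* if $N$ is a type I factor.

Two structures $\alpha,\beta$ on $N$ are *equivalent* if $\beta=(\mathrm{id}\otimes\phi)\alpha$ for a quantum group isomorphism $\phi$. No automorphism of $N$ is allowed here. Let $\mathrm{Gal}(N)$ be the set of equivalence classes.

### Known results

There are two operations on Galois structures.

* **Reflection.** Each $\alpha$ gives a Galois structure $R\alpha$ that commutes with it, for a possibly different quantum group [DC1, DC2, DC4]. The algebraic version is due to Schauenburg [S].
* **Duality.** Each $\alpha$ gives an adjoint coaction $D\alpha=\mathrm{Ad}_\alpha$ of the dual quantum group $\widehat M_\alpha$. The main theorem of [DC5] says that if $N$ is a type I factor, then $D\alpha$ is a Galois structure and $DD\alpha=\alpha$. For the finite-dimensional version see [AEGN, §5], which builds on work of Ulbrich and Doi–Takeuchi.

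De Commer remarks in [DC4, §5] that "one could in principle obtain an infinite discrete family" of quantum groups for which $N$ is a I-factorial Galois object. I know of no relation between $D$ and $R$ in the literature, even in finite dimensions.

Now let $G$ be a second countable locally compact group. A Galois object for $L^\infty(G)$ is *cleft* if it comes from a dual unitary 2-cocycle $\Omega\in W^*(G)\bar\otimes W^*(G)$; see §2. Let $H^2_{\rm I}(\hat G;\mathbb T)$ be the set of classes of dual cocycles with I-factorial Galois object. Let $H^2_{\rm I}(G;\mathbb T)$ be the set of classes of Borel 2-cocycles $c$ whose twisted group von Neumann algebra $W^*(G;c)$ is a type I factor.

Bieliavsky, Gayral, Neshveyev and Tuset used De Commer's duality to obtain an embedding
$$H^2_{\rm I}(\hat G;\mathbb T)\hookrightarrow H^2_{\rm I}(G;\mathbb T),\tag{1}$$
and asked whether it is onto [BGNT1, Corollary 2.8 and the following paragraph]. They showed that the trivial class lies in the image whenever it lies in the target. Other classes have been treated by explicit constructions [GM, BGNT2, BGNT3].

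All Galois objects are known to be cleft for compact groups [W, L] and discrete groups [DC3]. This fails for compact quantum groups [BDV].

### New results

**Theorem A (triality).** *Let $N$ be a type I factor. The involutions $D$ and $R$ of $\mathrm{Gal}(N)$ satisfy*
$$RDR=DRD,$$
*and so define an action of $S_3$. Moreover:*

1. *$R\alpha=\alpha$ if and only if $M_\alpha$ is cocommutative.*
2. *$DRD\alpha=\alpha$ if and only if $M_\alpha$ is commutative.*
3. *$D\alpha=\alpha$ if and only if $M_{R\alpha}$ is commutative.*
4. *Iterating $D$ and $R$ produces at most six quantum groups. For $N=M_{64}(\mathbb C)$ it can produce six pairwise non-isomorphic ones.*

**Theorem B (converse of the duality theorem).** *For any Galois object $(N,\alpha)$, the following are equivalent:*

1. *$N$ is a type I factor.*
2. *$D\alpha$ is ergodic and integrable.*
3. *The crossed product by $D\alpha$ is a type I factor.*

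**Theorem C.** *Every Galois object of a second countable locally compact group is cleft.*

Theorem C makes no assumption on the type of $N$.

**Corollary D.** *Let $G$ be a second countable locally compact group. Then (1) is a bijection. For every $[\Omega]\in H^2_{\rm I}(\hat G;\mathbb T)$, the quantum group $(W^*(G),\Omega\hat\Delta(\cdot)\Omega^*)$ is isomorphic to its dual.*

Self-duality was proved in [BGNT1] for a class of semidirect products, by an explicit computation. For finite groups, the corollary reduces to Movshev's bijection and the self-duality of minimal triangular Hopf algebras; see [AEGN].

## 2. Preliminaries

Inner products are linear in the second variable, and $\omega_{\eta,\zeta}=\langle\eta,\cdot\,\zeta\rangle$. We write $\Sigma$ and $\varsigma$ for the flips of Hilbert spaces and algebras, and use leg notation.

The left regular unitary $W\in M\bar\otimes\widehat M$ satisfies $\Delta(x)=W^*(1\otimes x)W$. Its two legs generate $M$ and $\widehat M$. We identify $L^2(\widehat M)=L^2(M)$, so that the bidual equals $M$.

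For an ergodic integrable coaction $\alpha$ of $M$, define a weight on $N$ by $\varphi_N(x)1=(\mathrm{id}\otimes\varphi_M)\alpha(x)$, where $\varphi_M$ is the left Haar weight. The formula
$$(\omega\otimes\mathrm{id})(\mathcal W^*)\Lambda_N(x)=\Lambda_M((\omega\otimes\mathrm{id})\alpha(x))$$
defines a coisometry
$$\mathcal W=\mathcal W_\alpha:L^2(N)\otimes L^2(M)\to L^2(N)\otimes L^2(N).$$
It is unitary exactly when $\alpha$ is a Galois structure. Two right coactions *commute* if $(\gamma\otimes\mathrm{id})\alpha=\varsigma_{23}(\alpha\otimes\mathrm{id})\gamma$.

We use the following known facts about a Galois structure $\alpha$.

**(F1)** ([DC2]; see [DC5, §2].) We have $\mathcal W\in N\bar\otimes B(L^2(M),L^2(N))$, and
$$\alpha(x)=\mathcal W^*(1\otimes x)\mathcal W,\qquad
\mathcal W_{12}\mathcal W_{13}W_{23}=\mathcal W_{23}\mathcal W_{12}.$$
The second identity is the pentagon equation. Consequently $(\alpha\otimes\mathrm{id})(\mathcal W)=\mathcal W_{13}W_{23}$.

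**(F2)** ([DC5, §§2–3].) The formula $D\alpha(x)=\mathcal W^*(x\otimes1)\mathcal W$ defines a right coaction of $\widehat M$. If $N$ is a type I factor, then $D\alpha$ is a Galois structure and $DD\alpha=\alpha$ as maps. By construction, $D$ respects equivalence.

**(F3)** ([DC1], [DC4, §3]; summarized in [C, §3.3].) There exists a Galois structure on $N$ commuting with $\alpha$. These references construct a left Galois coaction of the reflected quantum group. We make it a right coaction by flipping the legs and reversing the coproduct.

Finally, a dual unitary 2-cocycle on $G$ is a unitary $\Omega\in W^*(G)\bar\otimes W^*(G)$ with
$$\Omega_{12}(\hat\Delta\otimes\mathrm{id})(\Omega)=\Omega_{23}(\mathrm{id}\otimes\hat\Delta)(\Omega),\qquad \hat\Delta(\lambda_g)=\lambda_g\otimes\lambda_g.$$
Put $\hat W=\Sigma W^*\Sigma$. The Galois object of $\Omega$ is the von Neumann algebra generated by the slices $(\omega\otimes\mathrm{id})(\hat W\Omega^*)$, with the action $\mathrm{Ad}\,\rho$, where $\rho$ is the right regular representation. The dual of its reflected quantum group is $(W^*(G),\Omega\hat\Delta(\cdot)\Omega^*)$, up to reversing the coproduct. See [DC2] and [BGNT1, §2.2].

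## 3. Triality

Say that a map $N\to N\bar\otimes B(K)$ *realizes* a coaction $\alpha$ if it equals $(\mathrm{id}\otimes\theta)\alpha$ for a faithful normal unital representation $\theta$ of $M_\alpha$ on $K$.

**Lemma 1.** *Two Galois structures with a common realization are equivalent. A Galois structure $\alpha$ commutes with itself if and only if $M_\alpha$ is cocommutative.*

*Proof.* Since $W_{23}=\mathcal W_{13}^*(\alpha\otimes\mathrm{id})(\mathcal W)$, the slices $(\omega\otimes\mathrm{id})\alpha(x)$ generate $M_\alpha$.

Suppose $(\mathrm{id}\otimes\theta)\alpha=(\mathrm{id}\otimes\theta')\beta$. Then $\theta$ and $\theta'$ have the same range, and $\phi=\theta'^{-1}\theta$ satisfies $\beta=(\mathrm{id}\otimes\phi)\alpha$. The coaction identities show that $\phi$ intertwines the coproducts on the slices, hence everywhere.

Self-commutation means $(\mathrm{id}\otimes\Delta)\alpha=(\mathrm{id}\otimes\varsigma\Delta)\alpha$. Since the slices generate, this is equivalent to $\Delta=\varsigma\Delta$. ∎

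The main step is to identify the map obtained by conjugating with $\mathcal W_\alpha$ in the direction opposite to (F2):
$$\mu_\alpha:N\to N\bar\otimes B(L^2(N)),\qquad \mu_\alpha(x)=\mathcal W_\alpha(x\otimes1)\mathcal W_\alpha^*.$$

**Proposition 2.** *If $\alpha$ and $\gamma$ are commuting Galois structures on a von Neumann algebra $N$, then $\mu_\alpha$ realizes $D\gamma$.*

*Proof.* Write $\mathcal W=\mathcal W_\alpha$, $\mathcal V=\mathcal W_\gamma$ and $Q=M_\gamma$. Let $W^Q$ be the left regular unitary of $Q$.

Consider the unitary
$$\mathcal W_{13}(\gamma\otimes\mathrm{id})(\mathcal W^*)\in N\bar\otimes Q\bar\otimes B(L^2(N)).$$
By (F1) and commutation, applying $\alpha$ to its first leg gives
$$\mathcal W_{14}W_{24}\,W_{24}^*\,\big((\gamma\otimes\mathrm{id})(\mathcal W^*)\big)_{134}.$$
So its first leg is $\alpha$-invariant. By ergodicity there is a unitary $Z\in Q\bar\otimes B(L^2(N))$ with
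$$(\gamma\otimes\mathrm{id})(\mathcal W^*)=\mathcal W_{13}^*Z_{23}.\tag{2}$$

The coaction identity for $\gamma$ gives $(\Delta_Q\otimes\mathrm{id})(Z)=Z_{13}Z_{23}$. Implementing $\Delta_Q$ by $W^Q$ and interchanging the last two legs, we get
$$W^Q_{13}Z_{12}Z_{32}=Z_{32}W^Q_{13}.\tag{3}$$

Next apply $\gamma\otimes\mathrm{id}$ to $\alpha(y)=\mathcal W^*(1\otimes y)\mathcal W$. By (2) and commutation,
$$\mathcal W_{13}^*Z_{23}\,y_3\,Z_{23}^*\mathcal W_{13}
=\varsigma_{23}(\alpha\otimes\mathrm{id})\gamma(y)
=\mathcal W_{13}^*\,\gamma(y)_{32}\,\mathcal W_{13}.$$
Thus $Z(1\otimes y)Z^*=\varsigma\gamma(y)$. Since $(\gamma\otimes\mathrm{id})(\mathcal V)=\mathcal V_{13}W^Q_{23}$, it follows that
$$Z_{12}\mathcal V_{23}=\mathcal V_{23}W^Q_{13}Z_{12}.\tag{4}$$

Put $S=\mathcal VZ_{21}$, a unitary from $L^2(N)\otimes L^2(Q)$ to $L^2(N)\otimes L^2(N)$. Equations (3) and (4) give $Z_{12}S_{23}=S_{23}W^Q_{13}$. Slicing the first leg shows that
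$$S(1\otimes y)S^*=\theta(y)\otimes1\qquad(y\in\widehat Q)$$
defines a faithful normal unital representation $\theta$ of $\widehat Q$ on $L^2(N)$, and that $Z=(\mathrm{id}\otimes\theta)(W^Q)$.

Let $s:L^2(Q)\to L^2(N)$ be bounded, with $sy=\theta(y)s$ for all $y\in\widehat Q$. Put $Y=\mathcal W^*(1\otimes s)\mathcal V^*$. Its first leg lies in $N$, and
$$(\gamma\otimes\mathrm{id})(Y)=\mathcal W_{13}^*Z_{23}\,s_3\,(W^Q_{23})^*\mathcal V_{13}^*=Y_{13}.$$
By ergodicity of $\gamma$, the first leg of $Y$ is scalar. Hence $(x\otimes1)Y=Y(x\otimes1)$ for $x\in N$. Multiplying by $\mathcal W$ on the left and by $\mathcal V$ on the right gives
$$\mu_\alpha(x)(1\otimes s)=(1\otimes s)D\gamma(x)=(\mathrm{id}\otimes\theta)(D\gamma(x))\,(1\otimes s).$$
The intertwiners $s=(1\otimes\eta^*)S(\xi\otimes1)$, with $\xi,\eta\in L^2(N)$, have ranges spanning a dense subspace. So $\mu_\alpha=(\mathrm{id}\otimes\theta)D\gamma$. ∎

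### Proof of the braid relation

Let $N=B(H)$. If $\gamma$ and $\gamma'$ are Galois structures commuting with $\alpha$, then $D\gamma$ and $D\gamma'$ are equivalent by Proposition 2 and Lemma 1. By (F2), so are $\gamma$ and $\gamma'$. Together with (F3), this shows:

> $R\alpha$ is the unique class in $\mathrm{Gal}(N)$ that commutes with $\alpha$.

In particular $R^2=\mathrm{id}$. Also, $\mu_\alpha$ realizes $DR\alpha$.

Write $L^2(N)=H\otimes\overline H$, and represent the first leg of each Galois unitary on $H$. Then $\mathcal W_\alpha$ and $\mathcal W_{D\alpha}$ are both unitaries
$$H\otimes L^2(M_\alpha)\to H\otimes H\otimes\overline H.$$
Number the three factors on the right by $1,2,3$. By (F1) and (F2),
$$\mathcal W_\alpha^*x_2\mathcal W_\alpha=\alpha(x)=\mathcal W_{D\alpha}^*x_1\mathcal W_{D\alpha},\qquad
\mathcal W_\alpha^*x_1\mathcal W_\alpha=D\alpha(x)=\mathcal W_{D\alpha}^*x_2\mathcal W_{D\alpha}.$$
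Therefore $\mathcal W_{D\alpha}\mathcal W_\alpha^*\Sigma_{12}$ commutes with $B(H\otimes H)\otimes1$. It equals $v_3$ for a unitary $v$ on $\overline H$, and so
$$\mu_{D\alpha}=\mathrm{Ad}(v_3\Sigma_{12})\circ\mu_\alpha.\tag{5}$$

To record the positions of legs, write $\mu_\alpha(x)=x^a\otimes x^b\otimes x^c$. This is only notation for compositions of normal maps; no expansion into simple tensors is used. Define
$$m:N\to B(H\otimes\overline H\otimes H),\qquad m(x)=x^a\otimes x^c\otimes x^b.$$

Put $\kappa=DR\alpha$ and $\kappa'=DRD\alpha$. Then $x\mapsto x^a\otimes(x^c\otimes x^b)$ realizes $\kappa$. By (5), $x\mapsto x^b\otimes(x^a\otimes x^c)$ realizes $\kappa'$. So there are faithful normal representations $\theta$ on $\overline H\otimes H$ and $\theta'$ on $H\otimes\overline H$ with
$$m=(\mathrm{id}\otimes\theta)\kappa=(\theta'\otimes\mathrm{id})\varsigma\kappa'.\tag{6}$$

Now conjugate $x\otimes1\otimes1$ by the two sides of the pentagon equation for $\mathcal W_\alpha$. On the left side, $W_{23}$ has no effect, and we obtain $\mu_\alpha$ applied to the leg $x^a$ of $\mu_\alpha(x)$. On the right side we obtain $\mu_\alpha$ applied to the leg $x^b$, because the first leg of $\mathcal W_\alpha$ acts only on the factor $H$ of $L^2(N)$. Thus, on $H\otimes(H\otimes\overline H)\otimes(H\otimes\overline H)$,
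$$x^{aa}\otimes x^{ab}\otimes x^{ac}\otimes x^b\otimes x^c
=x^a\otimes x^{ba}\otimes x^c\otimes x^{bb}\otimes x^{bc}.$$
Putting the factors in the order $1,3,2,5,4$ gives
$$(m\otimes\mathrm{id}\otimes\mathrm{id})m=(\mathrm{id}\otimes\mathrm{id}\otimes m)m.\tag{7}$$
(This has the form of the coassociativity law for Grunspan's quantum torsors [G].)

Insert (6) into (7), and cancel the injective map $\theta'\otimes\mathrm{id}\otimes\theta$. The result is
$$(\varsigma\kappa'\otimes\mathrm{id})\kappa=(\mathrm{id}\otimes\kappa)\varsigma\kappa'.$$
This says that $\kappa$ and $\kappa'$ commute. Hence $R\kappa=\kappa'$ in $\mathrm{Gal}(N)$, that is, $RDR\alpha=DRD\alpha$. ∎

### Proof of Theorem A(1)–(3)

We have $R\alpha=\alpha$ exactly when $\alpha$ commutes with itself, so (1) follows from Lemma 1. Statement (2) is (1) applied to $D\alpha$. Finally, the braid relation gives $DRD(R\alpha)=RD\alpha$, which equals $R\alpha$ exactly when $D\alpha=\alpha$. So (3) is (2) applied to $R\alpha$. ∎

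The upper bound in (4) is immediate. The example is given in §6.

## 4. Proof of Theorem B

By (F2), condition (1) implies (2) and (3).

For the converse, the crossed product by $D\alpha$ is generated by $D\alpha(N)$ and $1\otimes M_\alpha'$. Both commute with $N'\otimes1$ and with $\alpha(N)=\mathcal W^*(1\otimes N)\mathcal W$. Conjugating the crossed product by $\mathcal W$ therefore gives an algebra $B$ with
$$N\otimes1\subset B\subset N\bar\otimes N'.$$

The centre of $N$ is fixed by $D\alpha$ and embeds in the centre of $B$. So either of (2) and (3) makes $N$ a factor.

In either case $B$ has a nonzero central projection $z$ such that $zB$ is a type I factor. In case (2), this holds because the crossed product by an ergodic integrable coaction has a normal representation onto $B(L^2(N))$ [V, Theorem 5.3].

As $z$ commutes with $N\otimes1$, it has the form $1\otimes z_0$. Choose a normal state $\omega$ on $N'$ with $\omega(z_0)=1$. Then $b\mapsto(\mathrm{id}\otimes\omega)(b)\otimes z_0$ is a normal conditional expectation from $zB$ onto $N\otimes z_0$. The range of a normal conditional expectation on a type I algebra is of type I [T]. So $N$ is a type I factor. ∎

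## 5. Proof of Theorem C

Let $(N,\alpha)$ be a Galois object of a second countable locally compact group $G$, and write $\alpha(x)(g)=\alpha_g(x)$. We show that the representation of $G$ on $L^2(N)$ is equivalent to the regular one, by comparing traces on a common commutant.

### 5.1. Setup

Let $\Lambda,J,\nabla,\sigma$ be the modular data of $\varphi_N$, where $\varphi_N(x)1=\int\alpha_g(x)\,dg$. The Galois unitary and the regular unitary are given by
$$\big(\mathcal W^*(\xi\otimes\Lambda(y))\big)(g)=\alpha_g(y)\xi,\qquad (W^*F)(g,h)=F(g,gh).\tag{8}$$

Let $\delta$ be the modular function of $G$. Since $\varphi_N\circ\alpha_g=\delta(g)^{-1}\varphi_N$, the action commutes with $\sigma$. Its standard implementation
$$u_g\Lambda(y)=\delta(g)^{1/2}\Lambda(\alpha_g(y))$$
commutes with $J$ and $\nabla$. From (8),
$$\mathcal W^*(1\otimes u_g)\mathcal W=1\otimes\rho_g,\qquad
\mathcal W^*(u_g\otimes1)\mathcal W=u_g\otimes\lambda_g.\tag{9}$$

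Let $L$ be the commutant of $u\oplus\rho$ on $L^2(N)\oplus L^2(G)$. Let $p,q\in L$ be the projections onto the two summands. Then $qLq=W^*(G)$, and $\nabla$ is affiliated with $pLp$. Our goal is to prove $p\sim q$ in $L$.

Let $C$ be complex conjugation on $L^2(G)$, and put
$$\widetilde{\mathcal W}=(J\otimes J)\mathcal W(J\otimes C).$$
The antiunitary $J\oplus C$ commutes with $u\oplus\rho$, so it normalizes $L$. By (9),
$$\mathcal W\in N\bar\otimes pLq,\qquad \widetilde{\mathcal W}\in N'\bar\otimes pLq.$$
Both are partial isometries with initial projection $1\otimes q$ and final projection $1\otimes p$. In particular, $p$ and $q$ both have central support $1$.

Let $\omega$ be a normal state on $N$ and $(g_n)$ a dense sequence in $G$. A positive element killed by $\sum2^{-n}\omega\circ\alpha_{g_n}$ is killed by every $\omega\circ\alpha_g$, hence by $\varphi_N$, and so is zero. Thus $N$ is σ-finite. The projection $q$ is σ-finite because $L^2(G)$ is separable. Since $N\bar\otimes pLp\cong N\bar\otimes qLq$, so is $p$.

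### 5.2. Three lemmas

For $X\in N\bar\otimes L$ and $Y\in N'\bar\otimes L$, write $Y=X^t$ if
$$(\mathrm{id}\otimes\omega)(Y)=J\big((\mathrm{id}\otimes\omega)(X)\big)^*J\qquad\text{for all }\omega\in L_*.$$

**Lemma 3.** *Let $a\in L$, and let $f$ be a bounded Borel function with compact support in $(0,\infty)$. Then*
$$\big((1\otimes af(\nabla))\mathcal W\big)^t=(1\otimes af(\nabla)\nabla^{1/2})\widetilde{\mathcal W}.$$

*Proof.* Put $w(\eta,\zeta)=(\mathrm{id}\otimes\omega_{\eta,\zeta})(\mathcal W)$. For $\zeta\in C_c(G)$, formula (8) gives
$$w(\Lambda(y),\zeta)=\int\zeta(g)\alpha_g(y^*)\,dg.\tag{10}$$
If $y$ and $y^*$ are both square-integrable, it follows that $w(\Lambda(y),\zeta)^*=w(\Lambda(y^*),C\zeta)$. These vectors $\Lambda(y)$ form a core for $\nabla^{1/2}$. Hence, for all $\eta\in\operatorname{Dom}\nabla^{1/2}$ and $\zeta\in L^2(G)$,
$$Jw(\eta,\zeta)^*J=Jw(J\nabla^{1/2}\eta,C\zeta)J
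=(\mathrm{id}\otimes\omega_{\nabla^{1/2}\eta,\zeta})(\widetilde{\mathcal W}).$$
Replace $\eta$ by $\bar f(\nabla)a^*\eta$. This proves the claim for vector functionals, whose span is dense in $L_*$. ∎

**Lemma 4.** *Let $T$ be a finite normal trace on a von Neumann algebra $L_0$. There are functionals $\omega_i\in(L_0)_*$ with the following property. For $X,Y\in B(K)\bar\otimes L_0$, put $X_i=(\mathrm{id}\otimes\omega_i)(X)$ and $Y_i=(\mathrm{id}\otimes\omega_i)(Y)$. Then, with weak convergence,*
$$(\mathrm{id}\otimes T)(X^*Y)=\sum_iX_i^*Y_i,\qquad
(\mathrm{id}\otimes T)(YX^*)=\sum_iY_iX_i^*.$$

*Proof.* In the GNS space of $T$, let $v$ be the cyclic vector, $J_T$ the conjugation $xv\mapsto x^*v$, and $(b_i)$ an orthonormal basis. Put
$$\omega_i(x)=\langle b_i,xv\rangle=\langle v,xJ_Tb_i\rangle.$$
Inserting the basis $(b_i)$ between $X^*$ and $Y$ gives the first formula. Inserting the basis $(J_Tb_i)$ between $Y$ and $X^*$ gives the second. ∎

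**Lemma 5.** *The unitary $U=\mathcal W^*\widetilde{\mathcal W}\in B(L^2(N))\bar\otimes W^*(G)$ satisfies*
$$|\omega(1)|\le\|(\mathrm{id}\otimes\omega)(U)\|\qquad\text{for all }\omega\in W^*(G)_*.$$

*Proof. Step 1: $U$ is a corepresentation.* Take $x,y$ in the Tomita algebra of $\varphi_N$. Since $J\Lambda(y)=\Lambda(\sigma_{i/2}(y)^*)$, formula (8) gives
$$\big(\widetilde{\mathcal W}^*(\Lambda(x)\otimes\Lambda(y))\big)(h)
=J\sigma_{i/2}(\alpha_h(y))^*J\Lambda(x)=\Lambda(x\alpha_h(y)).$$
So both $\mathcal W_{12}^*\widetilde{\mathcal W}_{23}^*$ and $W_{23}^*\mathcal W_{12}^*\mathcal W_{13}^*$ send $\xi\otimes\Lambda(x)\otimes\Lambda(y)$ to the function
$$(g,h)\mapsto\alpha_g(x)\alpha_{gh}(y)\xi.$$
These two operators are therefore equal. Take adjoints, then multiply by $J\otimes J\otimes J$ on the left and by $J\otimes C\otimes C$ on the right. This gives
$$\mathcal W_{23}\widetilde{\mathcal W}_{12}=\widetilde{\mathcal W}_{13}\widetilde{\mathcal W}_{12}W_{23}.$$
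Multiply on the left by the adjoint of the pentagon equation. Since the first legs of $\mathcal W$ and $\widetilde{\mathcal W}$ commute, we get
$$U_{12}=W_{23}^*\mathcal W_{13}^*\mathcal W_{12}^*\widetilde{\mathcal W}_{13}\widetilde{\mathcal W}_{12}W_{23}
=W_{23}^*U_{13}U_{12}W_{23}.$$
As $W(\lambda_g\otimes1)W^*=\lambda_g\otimes\lambda_g$, this says $(\mathrm{id}\otimes\hat\Delta)(U)=U_{13}U_{12}$. By cocommutativity, this also equals $U_{12}U_{13}$.

Unitary corepresentations of $W^*(G)$ correspond to nondegenerate $*$-representations of $C_0(G)$ [NT, Appendix]. So there is such a representation $\pi$ with
$$\pi\big(g\mapsto\omega(\lambda_g)\big)=(\mathrm{id}\otimes\omega)(U).$$

*Step 2: $(\mathrm{id}\otimes\omega_{\zeta,\zeta})(U)\neq0$ for every nonzero $\zeta\in L^2(G)$.* For $k\in\mathbb Z$, put
$$s_k=1_{[2^k,2^{k+1})}(\nabla),\qquad X_k=(1\otimes s_k\nabla^{-1/4})\mathcal W.$$
By Lemma 3, $X_k^t=(1\otimes s_k\nabla^{1/4})\widetilde{\mathcal W}$. Hence $U=\sum_kX_k^*X_k^t$ strongly.

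Let $(\eta_i)$ be an orthonormal basis of $L^2(N)$, and put $x_{ki}=(\mathrm{id}\otimes\omega_{\eta_i,\zeta})(X_k)\in N$. These elements are not all zero, because $\mathcal W$ is unitary and $\zeta\ne0$.

Since $N$ is σ-finite, its standard cone contains a cyclic and separating vector $\xi$. Its modular conjugation is $J$; let $\nabla_\xi$ be its modular operator. Then
$$\langle\xi,(\mathrm{id}\otimes\omega_{\zeta,\zeta})(U)\xi\rangle
=\sum_{k}\sum_i\langle\xi,x_{ki}^*Jx_{ki}^*J\xi\rangle
=\sum_{k,i}\|\nabla_\xi^{1/4}x_{ki}\xi\|^2>0.$$

*Step 3.* Suppose the identity of $G$ were outside the support of $\pi$. For a nonzero $\zeta\in C_c(G)$ supported close enough to the identity, the function $g\mapsto\langle\zeta,\lambda_g\zeta\rangle$ would vanish on the support of $\pi$. This contradicts Step 2. So $\|\pi(f)\|\ge|f(1_G)|$ for all $f\in C_0(G)$, which is the claim. ∎

### 5.3. Comparison of traces

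**Proposition 6.** *Every normal semifinite trace $T$ on $L$, faithful or not, satisfies $T(p)=T(q)$.*

The first inequality below is an analogue of the bound of multiplicity by quantum dimension for compact quantum groups [BDV].

*Proof that $T(p)\le T(q)$.* We may assume $T(q)<\infty$. Put $r_n=1_{[1/n,n]}(\nabla)$, and let $f\le p$ be a projection of finite trace. Set $X=(1\otimes fr_n)\mathcal W$. By Lemma 3,
$$X^t(X^t)^*=1\otimes f(r_n\nabla)f.$$
Apply Lemma 4 to $L_0=(f+q)L(f+q)$. Since $(X^t)_i=JX_i^*J$ and $X^*X\le1\otimes q$,
$$T(f(r_n\nabla)f)\,1=\sum_i(X^t)_i(X^t)_i^*
=J\,(\mathrm{id}\otimes T)(X^*X)\,J\le T(q)\,1.$$
Letting $f\uparrow p$ and using traciality gives $T(r_n\nabla)\le T(q)$.

The anti-automorphism $x\mapsto(J\oplus C)x^*(J\oplus C)$ of $L$ fixes $q$ and sends $r_n\nabla$ to $r_n\nabla^{-1}$. Applying the last inequality to the composite of $T$ with this map gives $T(r_n\nabla^{-1})\le T(q)$.

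Since $2r_n\le r_n\nabla+r_n\nabla^{-1}$, we obtain $T(r_n)\le T(q)$. Now let $r_n\uparrow p$.

*Proof that $T(q)\le T(p)$.* We may assume $T(p)<\infty$. Let $e\le q$ be a projection of finite trace. Apply Lemma 4 with
$$L_0=(p+e)L(p+e),\qquad X=\mathcal W(1\otimes e),\qquad Y=\widetilde{\mathcal W}(1\otimes e).$$
Here $X_i\in N$ and $Y_i\in N'$, so $X_i^*Y_i=Y_iX_i^*$. Let $\omega=T(e\,\cdot\,e)\in W^*(G)_*$. Then
$$(\mathrm{id}\otimes\omega)(U)=(\mathrm{id}\otimes T)(X^*Y)=(\mathrm{id}\otimes T)(YX^*).$$
The operator $YX^*$ is a contraction in $B(L^2(N))\bar\otimes pLp$, so the right side has norm at most $T(p)$. Lemma 5 gives $T(e)=\omega(1)\le T(p)$. Now let $e\uparrow q$. ∎

### 5.4. Construction of the cocycle

Suppose $z\in L$ is a nonzero central projection such that $zp$ is finite and $zq$ is properly infinite. Extend a normal tracial state on $zpLp$ to a normal semifinite trace $T$ on $L$ supported under $z$. Proposition 6 gives $T(zq)=1$, which is impossible for a properly infinite projection. The same argument applies with $p$ and $q$ interchanged.

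So there is a central projection $z$ under which $p$ and $q$ are both finite, and under whose complement both are properly infinite.

* The algebra $zL$ is finite, and all its normal tracial states agree on $zp$ and $zq$. Hence $zp\sim zq$.
* The projections $(1-z)p$ and $(1-z)q$ are properly infinite and σ-finite, with the same central support. Hence they are equivalent.

Thus $p\sim q$, which means that $u$ is unitarily equivalent to $\rho$.

Identify $L^2(N)$ with $L^2(G)$ so that $u=\rho$. The unitary $W$ also satisfies (9), being the Galois unitary of $L^\infty(G)$ itself. Therefore $X=\mathcal WW^*$ commutes with all $\rho_g\otimes\rho_h$, and so $X\in W^*(G)\bar\otimes W^*(G)$.

Substituting $\mathcal W=XW$ in the pentagon equation gives
$$X_{12}(\hat\Delta\otimes\mathrm{id})(X)\,W_{12}W_{13}W_{23}
=X_{23}(\mathrm{id}\otimes\hat\Delta)(X)\,W_{23}W_{12}.$$
Since $W_{12}W_{13}W_{23}=W_{23}W_{12}$, the unitary $X$ is a dual 2-cocycle. By cocommutativity, so is $\Omega=X_{21}$.

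Finally, $\hat W\Omega^*=\Sigma\mathcal W^*\Sigma$. By (10), the slices $(\omega\otimes\mathrm{id})(\hat W\Omega^*)$ generate $N$. Also $\alpha_g=\mathrm{Ad}\,\rho_g$. So $(N,\alpha)$ is the Galois object of $\Omega$. ∎

## 6. The corollary and an orbit of length six

### Proof of Corollary D

By [BGNT1, Theorem 2.4], assigning to $(B(H),\mathrm{Ad}\,\pi)$ the cocycle class of the projective representation $\pi$ is a bijection from isomorphism classes of I-factorial $G$-Galois objects onto $H^2_{\rm I}(G;\mathbb T)$. The embedding (1) is the restriction of this bijection to the cleft objects. By Theorem C, it is onto.

Let $\alpha$ be the I-factorial Galois structure defined by $\Omega$. Since $M_{RR\alpha}=L^\infty(G)$ is commutative, Theorem A(3) gives $DR\alpha=R\alpha$. Hence $\widehat M_{R\alpha}\cong M_{R\alpha}$.

Up to reversing the coproduct, $\widehat M_{R\alpha}$ is $(W^*(G),\Omega\hat\Delta(\cdot)\Omega^*)$. Reversing the coproduct preserves self-duality, because $\widehat{M^{\rm cop}}\cong(\widehat M)^{\rm cop}$ [KV, §4]. ∎

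### Proof of Theorem A(4)

Let $G=(\mathbb Z/8)^\times\ltimes\mathbb Z/4$, where the units act by multiplication. This group has order 16, and its commutator subgroup has order 2. On $\ell^2((\mathbb Z/8)^\times)=\mathbb C^4$ put
$$(\pi(a,b)f)(x)=e^{2\pi ibx/8}f(ax).$$
Changing $b$ by 4 changes only the sign, so this is a projective representation of $G$. It is irreducible, because $\pi(1,1)$ is diagonal with distinct eigenvalues and the $\pi(a,0)$ permute the basis transitively.

Thus $\alpha=\mathrm{Ad}\,\pi$ is ergodic on $M_4(\mathbb C)$. Its Galois coisometry is unitary because $\dim M_4(\mathbb C)=|G|$.

By Theorem A(1) and (3), we have $RD\alpha=D\alpha$ and $DR\alpha=R\alpha$. So the orbit of $\alpha$ is $\{\alpha,D\alpha,R\alpha\}$.

To a finite-dimensional Galois structure $\beta$ attach the pair
$$\chi(\beta)=\big(\#\{\text{characters of }M_\beta\},\ \#\{\text{characters of }\widehat M_\beta\}\big).$$
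This is an isomorphism invariant of the quantum group $M_\beta$, and it is multiplicative under tensor products. Since $\alpha$ is cleft, $\widehat M_{R\alpha}\cong\mathbb C[G]$ as an algebra. We also have $M_{R\alpha}\cong\widehat M_{R\alpha}$. Therefore
$$\chi(\alpha)=(16,8),\qquad\chi(D\alpha)=(8,16),\qquad\chi(R\alpha)=(8,8).$$
So the orbit has three elements, and $S_3$ acts on it by all permutations.

Both $D$ and $R$ respect tensor products. For $D$, this is because the Galois unitary of a tensor product is the tensor product of the Galois unitaries. For $R$, it follows from the characterization by commutation.

The orbit of $\alpha\otimes D\alpha\otimes D\alpha$ in $\mathrm{Gal}(M_{64}(\mathbb C))$ therefore consists of the structures $\beta\otimes\gamma\otimes\gamma$, with $\beta\ne\gamma$ in $\{\alpha,D\alpha,R\alpha\}$. Their invariants, divided by $8^3$, are
$$(2,4),\quad(4,2),\quad(2,1),\quad(1,2),\quad(4,1),\quad(1,4).$$
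The six quantum groups are pairwise non-isomorphic. ∎

## References

[AEGN] E. Aljadeff, P. Etingof, S. Gelaki, D. Nikshych, *On twisting of finite-dimensional Hopf algebras*, arXiv:math/0107167.

[BDV] J. Bichon, A. De Rijdt, S. Vaes, *Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups*, Comm. Math. Phys. 262 (2006).

[BGNT1] P. Bieliavsky, V. Gayral, S. Neshveyev, L. Tuset, *Quantization of subgroups of the affine group*, arXiv:1906.01889.

[BGNT2] —, *Quantization of locally compact groups associated with essentially bijective 1-cocycles*, arXiv:2312.00523.

[BGNT3] —, *Kohn–Nirenberg quantization of the affine group and related examples*, arXiv:2604.08274.

[C] J. Crespo, *Actions of measured quantum groupoids on a finite basis*, arXiv:1706.08292.

[DC1] K. De Commer, *Galois coactions for algebraic and locally compact quantum groups*, PhD thesis, KU Leuven, 2009.

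[DC2] —, *Galois objects and cocycle twisting for locally compact quantum groups*, J. Operator Theory 66 (2011), 59–106.

[DC3] —, *On projective representations for compact quantum groups*, arXiv:1006.2278.

[DC4] —, *I-factorial quantum torsors*, arXiv:1612.00640.

[DC5] —, *I-factorial quantum torsors and Heisenberg algebras of quantized universal enveloping type*, arXiv:1702.08191.

[G] C. Grunspan, *Quantum torsors*, J. Pure Appl. Algebra 184 (2003).

[GM] V. Gayral, V. Marie, *From projective representations to pentagonal cohomology via quantization*, arXiv:2305.03389.

[KV] J. Kustermans, S. Vaes, *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003).

[L] M. Landstad, *Ergodic actions of nonabelian compact groups*, in Ideas and Methods in Mathematical Analysis, Stochastics, and Applications, Cambridge University Press, 1992.

[NT] Y. Nakagami, M. Takesaki, *Duality for Crossed Products of von Neumann Algebras*, Lecture Notes in Math. 731, 1979.

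[S] P. Schauenburg, *Hopf bi-Galois extensions*, Comm. Algebra 24 (1996).

[T] J. Tomiyama, *On the projection of norm one in W\*-algebras III*, Tôhoku Math. J. 11 (1959).

[V] S. Vaes, *The unitary implementation of a locally compact quantum group action*, J. Funct. Anal. 180 (2001).

[W] A. Wassermann, *Ergodic actions of compact groups on operator algebras II*, Canad. J. Math. 40 (1988).
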